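\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\QQ}{\mathbf Q}

\begin{document}

\title{Ramification groups of coverings\\ and characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Saito's theorem on the ramification groups of a
Galois covering along a valuation of arbitrary rank. The filtration is read
off from one ultrametric distance, and the rationality of its breaks comes
from the finite generation of a graded ring. Neither the reduced fiber
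theorem nor semi-stable reduction is used.
\end{abstract}

The upper numbering filtration for local fields with arbitrary residue
field is due to Abbes and Saito \cite{AS}. In \cite{Sa}, Saito extends it
to a Galois covering of a dense open subscheme of a normal noetherian
scheme and to a valuation of any rank centered on the boundary, under a
complete intersection hypothesis. He defines quotients $F_T^\gamma$ and
$F_T^{\gamma+}$ of the fiber functor by means of dilatations. His main
theorem \cite[Theorem 3.3.1]{Sa} says that they are the quotients by
subgroups $G_T^\gamma$ and $G_T^{\gamma+}$ of the Galois group $G$, and that
these subgroups jump at finitely many elements of the rational value group.
Kato and Thatte \cite{KT} build their theory for henselian valuation rings
on this work.

The proof in \cite{Sa} rests on the reduced fiber theorem \cite{BLR}, the
flattening theorem \cite{RG} and Temkin's semi-stable reduction theorem
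over a general base \cite{Te}, the last being applied to a curve that
parametrizes $\gamma$. We prove the same statement, for the same functors,
as Theorem \ref{thmmain}. We use none of these three theorems and no result
of \cite{Sa}.

The functors are inverse limits over models of the base. We pass to the
limit at once, which places us over the valuation ring $A$ of an
algebraically closed field $K$. There the covering can be cut out by
equations $f_i=x_i^M+(\text{terms of lower degree})$, so that $K[x]$ is
finite and free over $K[f]$. The normalized dilatation $B^{(\gamma)}$ then
consists of the polynomials whose characteristic polynomial is integral for
a Gauss valuation. For two points $y,y'$ of the covering, let $d(y,y')$ be
the least $\gamma$ such that some element of $B^{(\gamma)}$ has different
residues at $y$ and $y'$. The Cayley--Hamilton theorem and going-down give
\[
G_T^\gamma=\{g\mid d(\omega g,\omega)\geqq\gamma\},\qquad
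G_T^{\gamma+}=\{g\mid d(\omega g,\omega)>\gamma\}
\]
for a base point $\omega$, and the properties of the filtration are visible
on these formulas.

The substantial point is that the least $\gamma$ exists, Proposition
\ref{prkey}. If it did not, it would define a cut $\delta$ outside the value
group. The graded ring of the spectral norm at $\delta$ is finitely
generated, by Noether's theorem on normalization. Its finitely many
relations survive when $\delta$ is moved slightly, and a dimension count
shows that the same generators then give $B^{(\gamma)}$. They do not
separate $y$ from $y'$, which is a contradiction.

Several of the ideas have earlier sources. The use of going-down and the
comparison of embeddings through their product are taken from \cite{Sa}.
For valuations of rank one, Poineau \cite{Po} proved a general form of the
rationality theorem \cite[Theorem 5.1]{AS} without formal models. The idea
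of examining the graded reduction at a radius outside the value group is
found there. His proof uses Berkovich spaces and Bosch's connectedness
theorem for formal fibers. Much stronger tameness results for algebraic
families are proved by Hrushovski and Loeser \cite{HL}. Orthogonal bases and
dimension counts are classical in the circle of the Grauert--Remmert
finiteness theorem \cite{Gr,BGR}. The persistence of a finitely generated
graded ring under a small change of weights is a Gr\"obner basis argument,
used for quasi-monomial valuations by Li and Xu \cite[Lemma 2.10]{LX}. We
have not been able to compare our proof with the treatment of local fields
in the recent book \cite{Sa2}.

On the way to his theorem, Saito also shows that the inverse limits are
attained on a single model, and studies the functors without the complete
intersection hypothesis \cite[Lemma 3.2.4, Theorem 3.2.6]{Sa}. These
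intermediate results are not needed here and are not reproved.

\subsection*{Convention}
Numbers in \cite{Sa} refer to the arXiv text of January 2018. We keep its
standing assumption that normalization preserves the property of being of
finite type over the base scheme $X$. Besides two facts on valued fields
recalled in Section \ref{ssval}, we quote the following commutative algebra.
The integral closure of a polynomial ring over a field, in a finite
extension of its fraction field, is a finite module (Noether,
\cite[V, \S3.2]{Bo}). Going-down holds for an integral extension of domains
whose smaller ring is integrally closed \cite[V, \S2.4]{Bo}. Integral
closure commutes with smooth base change \cite[Tag 03GG]{St}.

\tableofcontents

\section{Preliminaries}

\subsection{Monic systems}

\begin{df}
Let $C$ be a ring. A sequence $f=(f_1,\dots,f_n)$ in
$C[x]=C[x_1,\dots,x_n]$ is a {\em monic system} of degree $M\geqq1$ if
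every $f_i-x_i^M$ has total degree $<M$. A $C$-algebra, or its spectrum, is
{\em monic} over $C$ if it is a direct factor of $C[x]/(f)$ for some monic
system $f$.
\end{df}

The products $x^If^J$, for $I\in\{0,\dots,M-1\}^n$ and $J\in\mathbf N^n$,
have leading forms $x^{I+MJ}$, so they form a basis of $C[x]$. Hence $C[f]$
is a polynomial ring and $C[x]$ is free of rank $M^n$ over it. In
particular, monic algebras are finite and flat. They are stable under base
change.

\begin{lm}\label{lmmonic}
Let $C$ be a noetherian semi-local ring. A finite $C$-algebra $C'$ that is
locally of complete intersection of virtual relative dimension $0$ is
monic.
\end{lm}

\begin{proof}
Write $C'=C[x_1,\dots,x_n]/\mathfrak a$. The $C'$-module
$\mathfrak a/\mathfrak a^2$ is projective of rank $n$, hence free since $C'$
is semi-local. Let $g_1,\dots,g_n\in\mathfrak a$ lift a basis. Choose monic
polynomials $p_i\in C[x_i]\cap\mathfrak a$ of the same positive degree. For
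large $j\geqq2$, the $f_i=p_i^j+g_i$ form a monic system, and
$\mathfrak a=(f)+\mathfrak a^2$. The finitely generated ideal
$\mathfrak a/(f)$ equals its square, so it is generated by an idempotent.
\end{proof}

\subsection{Valued fields}\label{ssval}

Until the end of Section \ref{sdil}, $K$ is an algebraically closed field
with a non-trivial valuation $v$ of arbitrary rank. We write $A$, $\fm$,
$k$ and $\Gamma$ for the valuation ring, its maximal ideal, the residue
field and the value group, which is divisible. Congruences are taken modulo
$\fm$. We say that $K$ is {\em spherically complete} if every chain of balls
$a+cA$ has non-empty intersection. The same then holds for chains of cosets
of arbitrary $A$-submodules of $K$, because a ball lies between any two
distinct nested cosets. We use two classical facts.

\medskip
(V1) (Krull \cite{Kr}, Kaplansky \cite{Ka}) The field $K$ has an
algebraically closed, spherically complete valued extension with the same
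value group.

(V2) (Robinson \cite{Ro}) Consider a finite system of inequalities
$v(p)\geqq v(q)$, where $p,q$ are polynomials over $K$ in several
variables. If it has a solution in a valued extension of $K$, then it has
one in $K$.
\medskip

The next lemma is also well known.

\begin{lm}\label{lmorth}
Assume that $K$ is spherically complete, and let $\Gamma'\supset\Gamma$ be a
totally ordered group. Let $V$ be a finite-dimensional $K$-vector space and
let $w\colon V\to\Gamma'\cup\{\infty\}$ satisfy
$w^{-1}(\infty)=\{0\}$, $w(ab)=v(a)+w(b)$ for $a\in K$, and
$w(b+b')\geqq\min(w(b),w(b'))$. Then $V$ has a basis $(e_i)$ that is
{\em orthogonal}, meaning that $w(\sum a_ie_i)=\min w(a_ie_i)$.
\end{lm}

\begin{proof}
Suppose that a subspace $V_0$ has an orthogonal basis, and let
$b\notin V_0$. The non-empty sets among
$\{a\in V_0\mid w(b-a)\geqq\rho\}$, $\rho\in\Gamma'$, form a chain. In
coordinates, each is a product of cosets of submodules of $K$. So they have
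a common element $a$. Then $b-a$ maximizes $w$ on $b+V_0$, and adjoining it
to the basis preserves orthogonality.
\end{proof}

\subsection{Separation of zeros}\label{sssep}

Fix a monic system $f$ of degree $M$ in $A[x]$, and put $\ell=M^n$. Let $Z$
be the finite set of its zeros in $K^n$. They lie in $A^n$ since
$A[x]/(f)$ is finite over $A$. For $b\in K[x]$, let
$\chi_b=\lambda^\ell+a_1\lambda^{\ell-1}+\dots+a_\ell$ be the characteristic
polynomial of $b$ over $K[f]$. Its reduction modulo $f$ is the
characteristic polynomial of $b$ on $K[x]/(f)$, so
\begin{equation}\label{eqchi}
\chi_b|_{f=0}=\prod_{z\in Z}(\lambda-b(z))^{m_z}
\qquad\text{with } m_z\geqq1.
\end{equation}

Let $\gamma\geqq0$ be an element of a divisible totally ordered group
containing $\Gamma$. Define the Gauss valuation $v_\gamma$ on $K[f]$ and a
function $w_\gamma$ on $K[x]$ by
\[
v_\gamma\Bigl(\sum c_Jf^J\Bigr)=\min_J\bigl(v(c_J)+|J|\gamma\bigr),
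\qquad
w_\gamma(b)=\min_j v_\gamma(a_j)/j.
\]
Extend $v_\gamma$ to an algebraic closure of $K(f)$. By the Newton polygon,
$w_\gamma(b)=\min_\sigma v_\gamma(\sigma b)$, where $\sigma$ runs through
the $K[f]$-embeddings of $K[x]$ in that closure. Hence $w_\gamma$ is
ultrametric, is finite on non-zero polynomials, and satisfies
\begin{equation}\label{eqw}
\begin{gathered}
w_\gamma(bb')\geqq w_\gamma(b)+w_\gamma(b'),\qquad
w_\gamma(b^j)=j\,w_\gamma(b),\\
w_\gamma(ab)=v_\gamma(a)+w_\gamma(b)\quad\text{for }a\in K[f].
\end{gathered}
\end{equation}
By (\ref{eqchi}), we also have $v(b(z))\geqq w_\gamma(b)$ for $z\in Z$.

For $\gamma\geqq0$ in $\Gamma$, let $c_\gamma\in A$ have valuation $\gamma$
and put
\[
B^{(\gamma)}=\{b\in K[x]\mid w_\gamma(b)\geqq0\}.
\]
This is the integral closure of $A[f/c_\gamma]$ in $K[x]$. It increases
with $\gamma$, and $\fm B^{(\gamma)}=\{b\mid w_\gamma(b)>0\}$. For a fixed
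$b$, the condition $b\in B^{(\gamma)}$ is a finite system of inequalities
$v(a)+j\gamma\geqq0$ with integers $j\geqq0$. By (\ref{eqchi}), those with
$j=0$ say that $b(Z)\subset A$. If they hold, there is a least
$\gamma\geqq0$ in $\Gamma$ with $b\in B^{(\gamma)}$, which we call
$\alpha(b)$. The form of the inequalities shows that
\begin{equation}\label{eqstrict}
\gamma>0\ \text{ and }\ w_\gamma(b)>0\quad\text{imply}\quad\alpha(b)<\gamma.
\end{equation}

\begin{pr}\label{prkey}
Let $y,y'\in Z$ be distinct. Then the set
\[
\Sigma=\{\gamma\in\Gamma,\ \gamma\geqq0\mid
b(y)\not\equiv b(y')\text{ for some }b\in B^{(\gamma)}\}
\]
has a least element.
\end{pr}

\begin{proof}
The set $\Sigma$ is stable under increasing $\gamma$. It contains
$\alpha(b)$ for any $b$ equal to $1$ at $y$ and to $0$ on the rest of $Z$.
For $b$ of bounded degree, the conditions $b\in B^{(\gamma)}$ and
$v(b(y)-b(y'))\leqq0$ are inequalities on the coefficients of $b$ as in
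(V2). So the extension in (V1) does not change $\Sigma$, and we may assume
that $K$ is spherically complete. Suppose that $\Sigma$ has no least
element.

\medskip
{\em Step 1. The cut.}
We say that a property holds {\em for small $\gamma$} if it holds for all
$\gamma\in\Sigma$ below some element of $\Sigma$. An affine function
$\gamma\mapsto\beta+r\gamma$, with $\beta\in\Gamma$ and $r\in\QQ$, has
constant sign for small $\gamma$. Give $\beta+r\delta$ this sign. This makes
$\Gamma\oplus\QQ\delta$ a totally ordered group with $\delta>0$. By
construction, finitely many inequalities that hold for $\delta$ also hold
for small $\gamma$. We have
\begin{equation}\label{eqcut}
w_\delta(b)\geqq0\quad\text{implies}\quad b(y)\equiv b(y').
\end{equation}
Indeed, $\alpha(b)$ is then a lower bound of $\Sigma$, so it does not belong
to $\Sigma$.

\medskip
{\em Step 2. The graded ring at the cut.}
Let $S=K[x_0,\dots,x_n]=\bigoplus_NS_N$, and let $\tilde f_i\in S_M$ be the
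homogenization of $f_i$. These form a monic system over $K[x_0]$, so $S$ is
a graded free module of rank $\ell$ over
$P=K[x_0,\tilde f_1,\dots,\tilde f_n]$. For $b\in S_N$, we define
$w_\gamma(b)$ and $b(z)$ by setting $x_0=1$. The coefficients of the
characteristic polynomial of $b$ over $P$ are homogeneous, and setting
$x_0=1$ in them gives the $a_j$ above. Put
\[
E_{N,r}=\frac{\{b\in S_N\mid w_\delta(b)\geqq r\delta\}}
{\{b\in S_N\mid w_\delta(b)>r\delta\}},\qquad
E_N=\bigoplus_{r\in\QQ}E_{N,r},\qquad E=\bigoplus_NE_N.
\]
Then $E$ is a bigraded $k$-algebra with $E_0=k$. By Lemma \ref{lmorth},
$S_N$ has a basis orthogonal for $w_\delta$, and we may scale it so that its
values lie in $\QQ\delta$. Its classes then form a basis of $E_N$. Thus
\begin{equation}\label{eqdim}
\dim_kE_N=\dim_KS_N.
\end{equation}

The same construction applied to $P$ gives a polynomial ring
$\bar P=k[x_0,\tilde f_1,\dots,\tilde f_n]\subset E$. By (\ref{eqw}), $E$ is
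reduced and is torsion-free over $\bar P$, as both properties can be tested
on bihomogeneous elements. Characteristic polynomials show that $E$ is
integral over $\bar P$. Its rank is at most $\ell$. Indeed, lifts
$b_0,\dots,b_\ell$ of non-zero bihomogeneous elements satisfy a non-trivial
homogeneous relation $\sum p_ib_i=0$ over $P$. After scaling it so that
$\min w_\delta(p_ib_i)\in\QQ\delta$, it reduces to a non-trivial relation
over $\bar P$. Therefore $E$ lies in the integral closure of $\bar P$ in a
finite product of finite extensions of its fraction field. By Noether's
theorem, $E$ is a finitely generated $k$-algebra.

\medskip
{\em Step 3. Moving the cut.}
Choose homogeneous $b_1,\dots,b_m\in S$ of positive degrees, with
$w_\delta(b_i)=r_i\delta$, whose classes generate $E$. We include $x_0$ and
the $\tilde f_i$ among them, with $r_i=0$ and $r_i=1$ respectively. For a
multi-index $J$, put $r_J=\sum J_ir_i$. Choose a set $\mathcal J$ of
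multi-indices such that the classes of the $b^J$, $J\in\mathcal J$, form a
basis of $E$. In each degree these $b^J$ are orthogonal, because their
classes are linearly independent. By (\ref{eqdim}) they form a basis of $S$.

The kernel of $k[\xi_1,\dots,\xi_m]\to E$ has finitely many bihomogeneous
generators. Lift each of them, of bidegree $(N,r)$ say, to
$\rho\in A[\xi_1,\dots,\xi_m]$ with the same monomials. Since
$w_\delta(\rho(b_1,\dots,b_m))>r\delta$, we can write in $S_N$
\begin{equation}\label{eqrel}
\rho(b_1,\dots,b_m)=\sum_{J\in\mathcal J}a_{\rho,J}\,b^J
\qquad\text{with}\quad v(a_{\rho,J})+r_J\delta>r\delta .
\end{equation}
For $r_i\neq0$, we have $r_i\delta\notin\Gamma$, and hence
\begin{equation}\label{eqval}
v(b_i(y))>r_i\delta,\qquad v(b_i(y'))>r_i\delta .
\end{equation}
Fix $\gamma\in\Sigma$ such that the finitely many inequalities in
(\ref{eqrel}) and (\ref{eqval}) hold with $\gamma$ in place of $\delta$.
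Choose compatible rational powers of $c=c_\gamma$, and put
\[
b_i'=c^{-r_i}b_i,\qquad S'=A[b_1',\dots,b_m']\subset S .
\]
Dividing (\ref{eqrel}) by $c^r$ gives $\rho(b_1',\dots,b_m')\in\fm S'$. So
there is a graded surjection $E\to S'/\fm S'$. Each $S'_N$ is a finitely
generated $A$-submodule spanning $S_N$, hence is free of rank $\dim_KS_N$.
By (\ref{eqdim}) the surjection is bijective. In particular, $S'/\fm S'$ is
reduced.

Let $b\in S_N$ satisfy $w_\gamma(b)\geqq0$. It is integral over
$A[x_0,\tilde f/c]\subset S'$. If $b\notin S'_N$, then some $a\in\fm$ has
$ab\in S'_N\setminus\fm S'_N$. The integral equation of $b$ shows that $ab$
is nilpotent modulo $\fm S'$, which is impossible. Hence $b\in S'$, and
every element of $B^{(\gamma)}$ is obtained from $S'$ by setting $x_0=1$.

Finally, each $b_i'$ takes congruent values in $A$ at $y$ and $y'$. This
follows from (\ref{eqcut}) if $r_i=0$, and from (\ref{eqval}) for $\gamma$
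otherwise. The same then holds for all of $B^{(\gamma)}$, contradicting
$\gamma\in\Sigma$.
\end{proof}

\section{Dilatations}\label{sdil}

\subsection{Independence of the embedding}

Let $Y=\Spec B/I$ be a finite flat $A$-scheme embedded in a smooth affine
$A$-scheme $Q=\Spec B$. For $\gamma\geqq0$ in $\Gamma$ and $c=c_\gamma$, let
$B^{(\gamma)}$ be the integral closure of $B[I/c]$ in $B\otimes_AK$. For
$B=A[x]$ and $I=(f)$, this is the ring of Section \ref{sssep}, since the
$x_i$ are integral over $A[f]$. Put
$Q_k^{(\gamma)}=\Spec B^{(\gamma)}/\fm B^{(\gamma)}$ and
\[
F^{\gamma+}(Y)=\{\fp\in Q_k^{(\gamma)}\mid I/c\subset\fp\},\qquad
F^\gamma(Y)=\pi_0(Q_k^{(\gamma)})\quad(\gamma>0).
\]
We have $B^{(0)}=B$, so $F^{0+}(Y)=Y(k)$. A point $y\in Y(A)=Y(K)$ maps
$B^{(\gamma)}$ into $A$. The inverse image $\fp_y$ of $\fm$ is a maximal
ideal and belongs to $F^{\gamma+}(Y)$. If $\gamma>0$, then
$I\subset\fm B^{(\gamma)}$, so $Q_k^{(\gamma)}\to Q$ factors through the
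finite scheme $Y_k$. We obtain maps
\begin{equation}\label{eqF}
Y(A)\longrightarrow F^{\gamma+}(Y)\longrightarrow F^\gamma(Y)
\longrightarrow F^{0+}(Y).
\end{equation}

\begin{lm}\label{lmindep}
{\rm 1.} If $Y_1\subset Y$ is open and closed, then the diagram
{\rm(\ref{eqF})} for $Y_1$ is the part of that for $Y$ lying above $Y_1(k)$.

{\rm 2.} The diagram {\rm(\ref{eqF})} does not depend on the embedding of
$Y$.
\end{lm}

\begin{proof}
If $B\to B'$ is smooth and $I'=IB'$, then $B'[I'/c]=B[I/c]\otimes_BB'$ by
flatness, and hence $B'^{(\gamma)}=B^{(\gamma)}\otimes_BB'$. An \'etale map
induces isomorphisms on the artinian local rings of $Y_k$. So the part of
$Q_k^{(\gamma)}$ above a point $y\in Y(k)$ is unchanged when $Q$ is replaced
by an affine \'etale neighborhood of $y$ and $Y$ by its inverse image. This
proves 1.

Two embeddings are dominated by their product. For 2, it therefore suffices
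to treat a smooth morphism $Q'\to Q$ compatible with the embeddings, and to
work above one point $y\in Y(k)$. Since $\Omega^1_{Y/Q}=0$, there are
$u_1,\dots,u_m$ in the ideal $I'$ of $Y\subset Q'$ whose differentials form
a basis of $\Omega^1_{Q'/Q}$ at $y$. The map $Q'\to Q\times\mathbf A^m$ they
define is \'etale at $y$ and identifies $Y$ with $Y\times0$. A section of an
\'etale morphism is an open immersion, so $Y$ is the inverse image of
$Y\times0$ near $y$. We may thus assume that $B'=B[u]$ and $I'=(I,u)$. Then
$B'^{(\gamma)}=B^{(\gamma)}[u/c]$. The scheme $Q_k^{(\gamma)}$ is multiplied
by an affine space, and $F^{\gamma+}(Y)$ is placed in the zero section.
\end{proof}

\subsection{The distance on a complete intersection}

\begin{pr}\label{prd}
Let $Y$ be monic over $A$. There is a unique function $d=d_Y$ on
$Y(A)\times Y(A)$, equal to $\infty$ on the diagonal and with values in
$\Gamma_{\geqq0}$ elsewhere, that has the following properties.

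{\rm 1.} For $\gamma\geqq0$, the map $Y(A)\to F^{\gamma+}(Y)$ is surjective.
Two points $y,y'$ have the same image if and only if $d(y,y')>\gamma$.

{\rm 2.} For $\gamma>0$, the map $Y(A)\to F^{\gamma}(Y)$ is surjective.
Two points $y,y'$ have the same image if and only if $d(y,y')\geqq\gamma$.
\end{pr}

\begin{proof}
Uniqueness follows from 1. By Lemma \ref{lmindep}, we may assume that
$B=A[x]$ and $I=(f)$ for a monic system $f$, so that $Y(A)=Z$. For
$y\neq y'$, let $d(y,y')$ be the least element given by Proposition
\ref{prkey}. By (\ref{eqchi}) and the Cayley--Hamilton theorem,
\begin{equation}\label{eqCH}
\prod_{z\in Z}(b-b(z))^{m_z}\in\sum_i(f_i/c_\alpha)B^{(\alpha)}
\qquad\text{for }\alpha\geqq0,\ b\in B^{(\alpha)}.
\end{equation}

1. By the definition of $d$, we have $\fp_y=\fp_{y'}$ if and only if
$d(y,y')>\gamma$. Let $\fp\in F^{\gamma+}(Y)$. If $b$ lies in every $\fp_z$,
then (\ref{eqCH}) with $\alpha=\gamma$ gives $b^\ell\in\fp$. So $\fp$
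contains $\bigcap_z\fp_z$ and is one of the maximal ideals $\fp_z$.

2. Let $0\leqq\alpha<\gamma$ and $b\in B^{(\alpha)}$. Since
$f_i/c_\alpha\in\fm B^{(\gamma)}$, the product in (\ref{eqCH}) vanishes on
$Q_k^{(\gamma)}$. So $b$ is a locally constant function on
$Q_k^{(\gamma)}$, whose values are the residues of the $b(z)$. If
$d(y,y')<\gamma$, we take $\alpha=d(y,y')$ and find such a function
separating $\fp_y$ from $\fp_{y'}$.

Conversely, let $b\in B^{(\gamma)}$ lift an idempotent $e$ of
$B^{(\gamma)}/\fm B^{(\gamma)}$. By (\ref{eqstrict}), we have
$b^2-b\in B^{(\alpha)}$ for some $\alpha<\gamma$. Then $b\in B^{(\alpha)}$,
as this ring is integrally closed in $K[x]$. If $e\neq0$, the preceding
paragraph shows that $b(z)\equiv1$ for some $z\in Z$. Thus every non-empty
open and closed subset of $Q_k^{(\gamma)}$ meets the finite image of $Z$. It
follows that there are finitely many connected components, and that each of
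them meets this image. If $\fp_y$ and $\fp_{y'}$ lie in different
components, some $e$ separates them, and $d(y,y')\leqq\alpha<\gamma$.
\end{proof}

\begin{pr}\label{prquot}
Let $\phi\colon Y_1\to Y$ be a morphism of monic $A$-schemes such that $Y_1$
is monic over $Y$. For $y\in Y_1(A)$ and $z\in Y(A)$, we have
\[
d_Y(\phi(y),z)=\max\{d_{Y_1}(y,y')\mid y'\in Y_1(A),\ \phi(y')=z\},
\]
where the maximum of the empty set is $0$.
\end{pr}

\begin{proof}
Write $Y=\Spec A[x]/I_0$. Lift a monic system defining $Y_1$ over $Y$ to a
monic system $f$ over $A[x]$ in new variables $u$. Then $B_1=A[x,u]$ is
finite over the polynomial ring $B=A[x,f]$. The ideal $I=(I_0,f)$ of $B$
defines $Y$. The ideal $IB_1$ defines a finite flat scheme $\tilde Y_1$ in
which $Y_1$ is open and closed. For $\gamma\geqq0$, we obtain an integral
extension of integrally closed domains $B^{(\gamma)}\subset B_1^{(\gamma)}$.
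By Lemma \ref{lmindep} and Proposition \ref{prd}.1, it suffices to show that
$\fp_{\phi(y)}=\fp_z$ if and only if $\fp_y=\fp_{y'}$ for some
$y'\in Y_1(A)$ above $z$.

The condition is sufficient, by intersecting with $B^{(\gamma)}$.
Conversely, suppose that $\fp_y$ lies above $\fp_z$. By going-down, there is
a prime $\fq\subset\fp_y$ above the kernel of $z\colon B^{(\gamma)}\to A$.
Since $\fq\cap A=0$, it comes from a prime of $K[x,u]$ above $z$. So it is
the kernel of a point $y'\in\tilde Y_1(K)=\tilde Y_1(A)$ above $z$. The ring
$B_1^{(\gamma)}/\fq=A$ is local, hence $\fp_{y'}=\fp_y$. In particular $y$
and $y'$ have the same image in $\tilde Y_1(k)$, so $y'\in Y_1(A)$.
\end{proof}

\section{Ramification}

\subsection{Passage to the valuation ring}

Let $X$ be a connected normal noetherian scheme and $U\subset X$ a dense
open subscheme. Let $t\in U$, and let $A\subsetneqq K=k(t)$ be a valuation
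ring with value group $\Gamma$. Let $T=\Spec A\to X$ be a morphism extending
$t\to U$. We assume that it is {\em $U$-external}, that is,
$T\times_XU=\{t\}$.

Fix a specialization $\bar x\gets\bar t$ of geometric points above the
closed and generic points of $T$. It determines a valuation ring $\bar A$ of
an algebraic closure $\bar K$ of $K$ with $\bar A\cap K=A$. The value group
of $\bar A$ is $\Gamma_\QQ=\Gamma\otimes\QQ$. We write $k$ for its residue
field, and take $\bar t=\Spec\bar K$ and $\bar x=\Spec k$. The preceding
sections will be applied to $\bar A$.

We recall the functors of \cite[Definitions 3.1.1 and 3.2.3]{Sa}. Let $Y$ be
finite and flat over $X$, with $V=Y\times_XU$ \'etale over $U$. Over an
affine neighborhood $\Spec C$ of the image of $T$, write $Y=\Spec B/I$ with
$B$ smooth over $C$. Subscripts on $B$ denote base change. Let $\gamma>0$ in
$\Gamma_\QQ$. A {\em model} consists of the following data:

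(i) a normal scheme $X'$ of finite type over $X$ such that
$U'=U\times_XX'$ is dense in $X'$ and \'etale over $U$;

(ii) an $X$-morphism $\Spec\bar A\to X'$;

(iii) an effective Cartier divisor, disjoint from $U'$, whose local equation
$c'$ at the image of $\bar x$ has valuation $\gamma$.

\noindent
In \cite{Sa}, (ii) appears in the equivalent form of a $U'$-external
morphism $\Spec(\bar A\cap k(t'))\to X'$, where $t'$ is the image of
$\bar t$, together with a lifting of the specialization. Only a neighborhood
of the image of $\bar x$ matters, so we may take $X'=\Spec C'$ over
$\Spec C$. Let $\Lambda'$ be the normalization of $B_{C'}[I/c']$. Then
\begin{equation}\label{eqFT}
F_T^\infty(Y/X)\longrightarrow F_T^{\gamma+}(Y/X)\longrightarrow
F_T^\gamma(Y/X)\longrightarrow F_T^{0+}(Y/X)
\end{equation}
is the inverse limit, over all models, of the following four sets: the fiber
at $\bar x$ of the normalization of $Y\times_XX'$; the zero set of $I/c'$ in
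$\Spec(\Lambda'\otimes_{C'}k)$; the set
$\pi_0(\Spec(\Lambda'\otimes_{C'}k))$; and the fiber $Y_{\bar x}$.

\begin{pr}\label{prlim}
The diagram {\rm(\ref{eqFT})} is the diagram {\rm(\ref{eqF})} for
$Y_{\bar A}=Y\times_X\Spec\bar A$.
\end{pr}

\begin{proof}
Let $K^s\subset\bar K$ be the separable closure of $K$ and put
$A^s=\bar A\cap K^s$. This ring also has value group $\Gamma_\QQ$ and
residue field $k$. Let $H$ be the strict henselization of $\mathcal O_{U,t}$
with residue field $K^s$, and let $\fn$ be its maximal ideal. Let
$O\subset H$ be the inverse image of $A^s$. It is integrally closed in $H$.
Choose $c\in O$ with residue of valuation $\gamma$; it is a unit of $H$.

We first show that the limit of the models is $\Spec O$. Let
$\pi_1,\dots,\pi_r\in C$ define the complement of $U$, and let $\pi$ be one
of them with least valuation. Then $\pi_j/\pi\in O$. Since $T$ is
$U$-external, we have $A[1/\pi]=K$, and hence $O[1/\pi]=H$. The ring $H$ is
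the filtered union of its subrings $C_1$ that are \'etale over $C[1/\pi]$.
Given a finite subset of $O$, choose $C_1$ containing this subset and
$c^{\pm1}$. After multiplication by powers of $\pi$, a finite set of
generators of $C_1$ over $C[1/\pi]$ lies in $O$. Adjoin to $C$ these
generators, the given subset, $c$ and the $\pi_j/\pi$, and normalize. The
result is a finitely generated $C$-algebra $C'\subset O$ with
$U\times_X\Spec C'=\Spec C'[1/\pi]=\Spec C_1$. With the divisor of $c$, it
is a model. These rings $C'$ form a filtered family with union $O$.

This family is cofinal. Indeed, for any model $\Spec C''$, the map
$C''\to K^s$ lifts uniquely to $H$ by \'etaleness over $U$. The lift takes
values in $O$, hence in some $C'$. The equation of the divisor differs from
$c$ by a unit of $O$, hence by a unit of $C'$ if $C'$ is large.

For large $C'$, the covering $V$ splits over $C'[1/\pi]$. The normalization
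of $Y\times_X\Spec C'$ is then a disjoint union of copies of $\Spec C'$
indexed by $V(\bar t)$. So $F_T^\infty(Y/X)=V(\bar t)=Y(\bar A)$, and the
first map of (\ref{eqFT}) is evaluation at these points.

Each $\Lambda'$ is the integral closure of $B_{C'}[I/c]$ in the normal ring
$B_{C'}[1/\pi]$. Their union $\Lambda$ is therefore the integral closure of
$B_O[I/c]$ in $B_H$. The ideal $\fn B_H$ of $B_H$ equals $\fn B_O$, so it
lies in $B_O[I/c]$ and equals $\fn\Lambda$. Hence an element of $B_H$ that
is integral modulo this ideal is integral. It follows that
$\Lambda^s=\Lambda/\fn\Lambda$ is the integral closure of $B_{A^s}[I/c]$ in
$B_{K^s}$, and that
\[
\varinjlim\,\Lambda'\otimes_{C'}k=\Lambda\otimes_Ok=\Lambda^s\otimes_{A^s}k .
\]
Points of a spectrum commute with such limits. So do connected components,
which are determined by the idempotents. Finally, $\bar K/K^s$ is purely
inseparable. Every element of $B_{\bar A}^{(\gamma)}$ thus has a $p^j$-th
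power in $\Lambda^s$, where $p$ is the characteristic exponent of $K$. So
$\Spec B_{\bar A}^{(\gamma)}\to\Spec\Lambda^s$ is a homeomorphism. It
identifies the closed fibers, and the zero sets of $I/c$ in them.
\end{proof}

\subsection{Ramification groups}

We keep the notation above. Let $W\to U$ be a connected right torsor under a
finite group $G$. Let $\mathcal C$ be the category of finite \'etale
$U$-schemes split by $W$. For $V$ in $\mathcal C$, we write $Y$ for the
normalization of $X$ in $V$, and $Y_W$ when $V=W$.

Fix a lifting of $\bar x$ to the normalization of $T$ in $W\times_XT$, and a
point $\omega\in W(\bar t)=Y_W(\bar A)$ that specializes to it. Every point
of $V(\bar t)$ is $\phi(\omega)$ for a unique $U$-morphism
$\phi\colon W\to V$. The group $G$ acts on the fiber functor by
$g\cdot\phi(\omega)=\phi(\omega g)$. The inertia group $I_{\bar x}\subset G$
is the stabilizer of the image of $\omega$ in $Y_W(k)$. The decomposition
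group $D_T\subset G$ consists of the $h$ such that $\omega h=\sigma(\omega)$
for some $K$-automorphism $\sigma$ of $\bar K$ preserving $\bar A$.

\begin{thm}[{\cite[Theorem 3.3.1]{Sa}}]\label{thmmain}
Suppose that every morphism $V_1\to V_2$ in $\mathcal C$ induces a morphism
$Y_1\to Y_2$ that is locally of complete intersection.

{\rm 1.} The group $G$ has decreasing filtrations by subgroups
$G_T^\gamma\supset G_T^{\gamma+}$, indexed by the positive
$\gamma\in\Gamma_\QQ$, with the following property. For every $V$ in
$\mathcal C$, the maps {\rm(\ref{eqFT})} are surjective and induce
bijections
\[
G_T^{\gamma}\backslash F_T^\infty(Y/X)\to F_T^{\gamma}(Y/X),\qquad
G_T^{\gamma+}\backslash F_T^\infty(Y/X)\to F_T^{\gamma+}(Y/X).
\]
The second bijection also holds for $\gamma=0$, with
$G_T^{0+}=I_{\bar x}$.

{\rm 2.} There are $0=\alpha_0<\alpha_1<\dots<\alpha_n$ in $\Gamma_\QQ$ such
that
\begin{align*}
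G_T^{\alpha_{i-1}+}=G_T^\gamma=G_T^{\gamma+}&=G_T^{\alpha_i}
&&\text{if }\alpha_{i-1}<\gamma<\alpha_i,\ 1\leqq i\leqq n,\\
G_T^{\alpha_n+}=G_T^\gamma=G_T^{\gamma+}&=1
&&\text{if }\gamma>\alpha_n .
\end{align*}

{\rm 3.} All the $G_T^\gamma$ and $G_T^{\gamma+}$ are normalized by $D_T$.
\end{thm}

\begin{proof}
The morphisms $Y\to X$ and $Y_W\to Y$ are finite and locally of complete
intersection. They have virtual relative dimension $0$, being \'etale on a
dense open subscheme of the source. By Lemma \ref{lmmonic}, they are monic
after localization at any point of $X$. In particular they are flat, and
they are monic after base change to $\bar A$. By Proposition \ref{prlim}, we
may apply Propositions \ref{prd} and \ref{prquot} to (\ref{eqFT}).

Let $d$ be the distance on $Y_W(\bar A)$. Put $\mu(g)=d(\omega g,\omega)$
and
\[
G_T^\gamma=\{g\mid\mu(g)\geqq\gamma\}\quad(\gamma>0),\qquad
G_T^{\gamma+}=\{g\mid\mu(g)>\gamma\}\quad(\gamma\geqq0).
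\]

1. The distance is invariant under automorphisms of $Y_W$, so
$d(\omega g,\omega h)=\mu(gh^{-1})$. The relations $d\geqq\gamma$ and
$d>\gamma$ are equivalence relations by Proposition \ref{prd}. Hence the
sets above are subgroups. Since $F_T^{0+}(Y_W/X)=Y_W(k)$, we have
$G_T^{0+}=I_{\bar x}$. For $z=\phi(\omega)$ and $z'$ in $V(\bar t)$,
Proposition \ref{prquot} gives
\[
d_Y(z,z')=\max\{\mu(g)\mid g\cdot z=z'\}.
\]
Thus $d_Y(z,z')\geqq\gamma$ if and only if $z'\in G_T^\gamma z$, and
$d_Y(z,z')>\gamma$ if and only if $z'\in G_T^{\gamma+}z$. The assertion now
follows from Proposition \ref{prd}.

2. For $g\neq1$, we have $\mu(g)\in\Gamma_\QQ$. Take for
$\alpha_1,\dots,\alpha_n$ the positive elements among these finitely many
values.

3. Let $\omega h=\sigma(\omega)$ as in the definition of $D_T$. The
automorphism $\sigma$ acts trivially on $\Gamma$, hence on $\Gamma_\QQ$. It
therefore preserves each $B_{\bar A}^{(\gamma)}$, and so preserves $d$.
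Since $\sigma(\omega g)=\omega hg$, we obtain
$\mu(hgh^{-1})=d(\omega hg,\omega h)=d(\omega g,\omega)=\mu(g)$.
\end{proof}

\end{document}
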